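\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}

\begin{document}

\title[Sums of squares and the Hasse-Witt matrix]{Sums of squares and the Hasse-Witt matrix of a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the theorem of Adolphson and Sperber on the generic invertibility of the Hasse-Witt matrix by a single substitution. When each monomial $x^{\bf a}$ is given the coefficient $t^{\|{\bf a}\|^2}$, the Hasse-Witt matrix, with its rows and columns rescaled, is the identity modulo~$t$.
\end{abstract}
\maketitle

\section{Introduction}

The unit roots of the zeta function of a projective hypersurface in characteristic $p$ are governed by its Hasse-Witt matrix: they are as numerous as possible exactly when that matrix is invertible. Invertibility for the generic hypersurface goes back to Miller \cite{M} and Koblitz \cite{K}, whose methods are cohomological; Koblitz specializes to a union of hyperplanes. Adolphson and Sperber \cite[Theorem~2.3]{AS} gave a combinatorial proof, valid for any family of monomials that includes those divisible by all the variables. They rescale the matrix, expand its determinant, and use a vertex of a convex hull to show that only one product of monomials contributes to the constant term. Beukers and Vlasenko \cite[Section~5]{BV} take over this argument for Laurent polynomials. Huang, Lian, Yau, and Yu \cite[Corollary~2.8]{HLYY} give a brief version for toric hypersurfaces, in which the terms of the determinant are analyzed by deleting vertices inductively.

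In this note we show that the expansion of the determinant, the convex hulls, and the induction can all be omitted. We keep the rescaling of \cite[Equation~(2.5)]{AS}, but restrict it to an explicit one-parameter family. There the exponents in each entry are sums of squares, and one reads off, entry by entry, that the matrix is the identity at the origin. The ingredients are old. Identity \eqref{var} below is the usual formula for a variance. Coefficients that are powers of $t$ with convex exponents are familiar from Viro's patchworking and from coherent triangulations \cite[Chapters~7 and~11]{GKZ}, and the squared length is the convex function that produces Delaunay subdivisions \cite{ES}. We know of no earlier application of them to this theorem.

Section 2 contains the proof, which uses only the definition of the matrix. In Section 3, which is not needed for the theorem, we apply the same substitution to the $A$-hypergeometric series of \cite{AS}.

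\section{Generic invertibility}

Fix a prime $p$ and a degree $d\geq n+1$. Let $x^{{\bf a}_1},\dots,x^{{\bf a}_N}$ be monomials of degree $d$ in $x_0,\dots,x_n$, let $\Lambda_1,\dots,\Lambda_N$ be indeterminates, and put
\begin{equation}
f_\Lambda(x)=\sum_{k=1}^N\Lambda_kx^{{\bf a}_k}.
\end{equation}
We take the ${\bf a}_k$ to be distinct. This is no restriction in the theorem below, since a repetition can be removed by setting its coefficient equal to $0$.

Let $U$ be the set of vectors in ${\mathbb Z}^{n+1}$ whose coordinates are positive and add up to~$d$. For $u,v\in U$, let $A_{uv}(\Lambda)\in{\mathbb Z}[\Lambda]$ be the coefficient of $x^{pu-v}$ in $f_\Lambda(x)^{p-1}$. Multiplying out the $p-1$ factors without collecting terms gives
\begin{equation}\label{entry}
A_{uv}(\Lambda)=\sum_{{\bf a}_{k_1}+\cdots+{\bf a}_{k_{p-1}}+v=pu}\Lambda_{k_1}\cdots\Lambda_{k_{p-1}},
\end{equation}
a sum over ordered tuples $(k_1,\dots,k_{p-1})$. Write $A(\Lambda)=[A_{uv}(\Lambda)]_{u,v\in U}$ and denote reduction mod $p$ by a bar. Then $\bar{A}(\Lambda)$ is the Hasse-Witt matrix of the family $f_\Lambda=0$ (Katz \cite[Algorithm~2.3.7.14]{Ka}).

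\begin{theorem}[Adolphson and Sperber]\label{main}
Suppose that every element of $U$ occurs among ${\bf a}_1,\dots,{\bf a}_N$. Then $\det\bar{A}(\Lambda)\neq0$ in ${\mathbb F}_p[\Lambda]$.
\end{theorem}

\begin{proof}
Let $\|\cdot\|$ denote Euclidean length. If $w_1+\cdots+w_p=pu$, then
\begin{equation}\label{var}
\sum_{i=1}^p\|w_i-u\|^2=\sum_{i=1}^p\|w_i\|^2-2u\cdot(pu)+p\|u\|^2=\sum_{i=1}^p\|w_i\|^2-p\|u\|^2.
\end{equation}
Put $\lambda(t)=(t^{\|{\bf a}_1\|^2},\dots,t^{\|{\bf a}_N\|^2})$, and let $B(t)$ be obtained from $A(\lambda(t))$ by multiplying each row $u$ by $t^{-p\|u\|^2}$ and each column $v$ by $t^{\|v\|^2}$. Applying \eqref{var} to the $p$ vectors ${\bf a}_{k_1},\dots,{\bf a}_{k_{p-1}},v$ in each term of \eqref{entry}, we get
\begin{equation}\label{squares}
B_{uv}(t)=\sum_{{\bf a}_{k_1}+\cdots+{\bf a}_{k_{p-1}}+v=pu}t^{\|{\bf a}_{k_1}-u\|^2+\cdots+\|{\bf a}_{k_{p-1}}-u\|^2+\|v-u\|^2}.
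\end{equation}
The exponent is positive unless ${\bf a}_{k_1}=\cdots={\bf a}_{k_{p-1}}=v=u$, when it is $0$. There is no such term if $v\neq u$, and by hypothesis there is exactly one if $v=u$. So $B(t)$ has entries in ${\mathbb Z}[t]$ and $B(0)=I$, whence $\det\bar{B}(t)\neq0$. As $\det\bar{B}(t)$ is a power of $t$ times $\det\bar{A}(\lambda(t))$, we conclude that $\det\bar{A}(\Lambda)\neq0$.
\end{proof}

Carrying the indeterminates through this computation yields the sharper statement \cite[Proposition~2.11]{AS} as well. From now on we assume the hypothesis of the theorem and number the exponents so that $U=\{{\bf a}_1,\dots,{\bf a}_M\}$. Define the {\it weight\/} of a Laurent monomial $\Lambda^l$, $l\in{\mathbb Z}^N$, to be
\[ \omega(l)=\sum_{k=1}^N l_k\|{\bf a}_k\|^2. \]

\begin{proposition}\label{initial}
The monomial $(\Lambda_1\cdots\Lambda_M)^{p-1}$ has coefficient $1$ in $\det A(\Lambda)$, and every other monomial of $\det A(\Lambda)$ has strictly larger weight.
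\end{proposition}

\begin{proof}
Replace $\Lambda_k$ by $\Lambda_kt^{\|{\bf a}_k\|^2}$ instead of $t^{\|{\bf a}_k\|^2}$ and rescale as before. Each term of \eqref{squares} acquires the factor $\Lambda_{k_1}\cdots\Lambda_{k_{p-1}}$, so the matrix at $t=0$ is now diagonal with entries $\Lambda_1^{p-1},\dots,\Lambda_M^{p-1}$. Write $\det A(\Lambda)=\sum_l c_l\Lambda^l$ and put $s=(p-1)\sum_{u\in U}\|u\|^2$, the weight of $(\Lambda_1\cdots\Lambda_M)^{p-1}$. Taking determinants gives
\[ \sum_l c_l\Lambda^l\,t^{\omega(l)-s}\in(\Lambda_1\cdots\Lambda_M)^{p-1}+t\,{\mathbb Z}[\Lambda,t], \]
which is the assertion.
\end{proof}

{\bf Remark 1:} The one-parameter family $\sum_k t^{\|{\bf a}_k\|^2}x^{{\bf a}_k}=0$ does not depend on $p$. The proof shows that its Hasse-Witt matrix is invertible over ${\mathbb F}_p(t)$ for every prime~$p$.

{\bf Remark 2:} The proof of Proposition \ref{initial} is unchanged if the ${\bf a}_k$ are arbitrary distinct lattice points, $U$ is any subset of them, and $p$ is any integer $\geq2$. It therefore also covers all principal minors of $A(\Lambda)$, and the toric hypersurfaces of \cite[Corollary~2.8]{HLYY}.

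\section{$A$-hypergeometric series}

For $i=1,\dots,M$, let $L_i$ be the set of $l\in{\mathbb Z}^N$ satisfying
\begin{equation}\label{cone}
\sum_{k=1}^N l_k{\bf a}_k={\bf 0},\qquad \sum_{k=1}^N l_k=0,\qquad l_k\geq0\ \text{ for $k\neq i$.}
\end{equation}
Adolphson and Sperber \cite[Section~3]{AS} relate the entries of the Hasse-Witt matrix to truncations of the $A$-hypergeometric series $\Lambda_j^{-1}F_{ij}(\Lambda)$, $1\leq i,j\leq M$, where
\begin{equation}\label{series}
F_{ij}(\Lambda)=\delta_{ij}+\sum_{l\in L_i\setminus\{{\bf 0}\}}(-1)^{-l_i-1}\,\frac{l_j\,(-l_i-1)!}{\prod_{k\neq i}l_k!}\,\Lambda^l.
\end{equation}
As they observe, the nonzero coefficients are multinomial coefficients up to sign, hence integers. The rows of $F(\Lambda)=[F_{ij}(\Lambda)]$ are supported on different sets $L_i$. In order to invert this matrix, \cite{AS2} and \cite{BV} use the fact that the $L_i$ together generate a cone with a vertex at the origin, which is the key proposition of \cite{AS}. The weight $\omega$ makes this fact explicit.

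\begin{lemma}\label{positive}
For $l\in L_i$ one has $\omega(l)=\sum_{k\neq i}l_k\|{\bf a}_k-{\bf a}_i\|^2\geq\sum_{k=1}^N|l_k|$.
\end{lemma}

\begin{proof}
Expanding the squares and using \eqref{cone}, we find
\[ \sum_{k=1}^N l_k\|{\bf a}_k-{\bf a}_i\|^2=\omega(l)-2{\bf a}_i\cdot\sum_{k=1}^N l_k{\bf a}_k+\|{\bf a}_i\|^2\sum_{k=1}^N l_k=\omega(l). \]
For $k\neq i$, the nonzero integer vector ${\bf a}_k-{\bf a}_i$ has coordinate sum $0$, so its squared length is at least $2$. Thus $\omega(l)\geq2\sum_{k\neq i}l_k=\sum_{k=1}^N|l_k|$.
\end{proof}

In particular, if vectors $l^{(i)}\in L_i$ add up to ${\bf 0}$, then the nonnegative numbers $\omega(l^{(i)})$ add up to $0$, and so every $l^{(i)}$ vanishes. This recovers \cite[Proposition~2.9]{AS}. The lemma also allows us to restrict the series to the family of Section 2.

\begin{corollary}
The matrix $F(\lambda(t))$ has entries in ${\mathbb Z}[[t]]$ and is congruent to $I$ modulo~$t$. It is therefore invertible over ${\mathbb Z}[[t]]$.
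\end{corollary}

\begin{proof}
The substitution sends $\Lambda^l$ to $t^{\omega(l)}$. By Lemma \ref{positive}, every term of the sum in \eqref{series} has positive weight, and only finitely many terms have any given weight.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AS} A. Adolphson and S. Sperber, {\it $A$-hypergeometric series and the Hasse-Witt matrix of a hypersurface}, Finite Fields Appl. {\bf 41} (2016), 55--63; arXiv:1601.05127.

\bibitem{AS2} A. Adolphson and S. Sperber, {\it $A$-hypergeometric series and a $p$-adic refinement of the Hasse-Witt matrix}, arXiv:2001.07280.

\bibitem{BV} F. Beukers and M. Vlasenko, {\it Dwork crystals II}, arXiv:1907.10390.

\bibitem{ES} H. Edelsbrunner and R. Seidel, {\it Voronoi diagrams and arrangements}, Discrete Comput. Geom. {\bf 1} (1986), 25--44.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov, and A. V. Zelevinsky, {\it Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, Boston, 1994.

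\bibitem{HLYY} A. Huang, B. Lian, S.-T. Yau, and C. Yu, {\it Hasse-Witt matrices, unit roots and period integrals}, arXiv:1801.01189.

\bibitem{Ka} N. Katz, {\it Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. {\bf 18} (1972), 1--118.

\bibitem{K} N. Koblitz, {\it $p$-adic variation of the zeta-function over families of varieties defined over finite fields}, Compositio Math. {\bf 31} (1975), 119--218.

\bibitem{M} L. Miller, {\it \"Uber gew\"ohnliche Hyperfl\"achen. I}, J. Reine Angew. Math. {\bf 282} (1976), 96--113.

\end{thebibliography}

\end{document}
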